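\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\USp}{USp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{{\overline\Q}}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\triv}{\mathbf 1}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

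\title[Polyquadratic twists of surfaces and threefolds]{Sharp local-global theorems for polyquadratic twists of abelian surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two abelian varieties are called polyquadratic twists when they become isogenous over a compositum of quadratic extensions. We prove that two abelian surfaces over a number field $K$ whose reductions are polyquadratic twists at a set of primes of upper density greater than $7/8$ are polyquadratic twists, unless they belong to an explicit family of Weil restrictions of elliptic curves with $j$-invariant $1728$. The constant is optimal over every $K$. The family is nonempty exactly when $\sqrt{-1}\notin K$, and it consists of counterexamples to the local-global principle. This strengthens and corrects a theorem of Fit\'e and Perucca. For threefolds we show that the optimal constant is $26/27$, and we classify all the counterexamples.
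\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field and $A$, $A'$ are abelian varieties over $K$ of the same dimension $g$. A prime $\p$ of $K$ is always understood to be of good reduction for both, and $A_\p$, $A'_\p$ are the reductions. We use the terminology of Fit\'e and Perucca \cite{FP22}. A Galois extension is \emph{polyquadratic} if its group is killed by $2$, and two abelian varieties are \emph{polyquadratic twists} if they become isogenous over such an extension. Over a finite field, this means that they become isogenous over the quadratic extension. If $A_\p$ and $A'_\p$ are polyquadratic twists for a set of primes of density one, then $A$ and $A'$ are \emph{locally polyquadratic twists}. Polyquadratic twists have this property, and the \emph{local-global principle} is the converse assertion.

Several principles of this kind are known. The reductions detect isogeny over $K$, by Faltings \cite{Fal83}, and isogeny over $\Qbar$, by Khare and Larsen \cite{KL20}. For twists by a single quadratic character, Fit\'e \cite{Fit24} proved the analogous principle for $g\leq3$ and disproved it for $g=4$. Geometrically simple counterexamples appear in \cite{ACF25}, and twists of higher order are studied in \cite{CLL26}. For polyquadratic twists, \cite{FP22} establishes the principle for elliptic curves and gives a counterexample of dimension $3$ over $\Q(i)$. Its main theorem \cite[Thm.\ 1]{FP22} asserts the principle for all abelian surfaces.

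We determine, for $g=2$ and $g=3$, how many primes are really needed and which pairs are exceptions. It turns out that there are exceptions already for $g=2$. Write $E_d$ for the elliptic curve $y^2=x^3+dx$. If $i\notin K$ and $d\in K(i)^\times$, put $A_d=\Res_{K(i)/K}E_d$. We call a pair of abelian surfaces \emph{exceptional} if $i\notin K$ and its members are isogenous to $A_d$ and $A_{de^2}$, where $d,e\in K(i)^\times$ satisfy:
\begin{itemize}
\item neither $\Nm(e)$ nor $-\Nm(e)$ is a square in $K$;
\item $-\Nm(d)$ or $\Nm(de)$ is a square in $K$.
\end{itemize}

\begin{thm}\label{thm: surfaces}
For abelian surfaces $A$ and $A'$ over a number field $K$, the following are equivalent.
\begin{enumerate}[i)]
\item The reductions $A_\p$ and $A'_\p$ are polyquadratic twists for a set of primes of upper density greater than $7/8$.
\item The squares of the Frobenius endomorphisms of $A_\p$ and $A'_\p$ have the same trace for a set of primes of upper density greater than $7/8$.
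\item $A$ and $A'$ are locally polyquadratic twists.
\item $A$ and $A'$ are polyquadratic twists or form an exceptional pair.
\end{enumerate}
The members of an exceptional pair are never polyquadratic twists, and such pairs exist if and only if $i\notin K$. Over every $K$, there are surfaces for which the set in i) has density exactly $7/8$.
\end{thm}

Thus, if $i\in K$, or if $A_\Qbar$ is not isogenous to $E_1^2$, the conclusion of \cite[Thm.\ 1]{FP22} holds under the weakest possible density hypothesis. If $i\notin K$, that theorem is false as stated. For instance, the Weil restrictions to $\Q$ of
$$
y^2=x^3+(2+i)x\qquad\text{and}\qquad y^2=x^3+(2+i)^3x
$$
form an exceptional pair. The verification that this is a counterexample is elementary (Proposition \ref{prop: quadratic}), and Remark \ref{rem: gap} locates the gap in \cite{FP22}.

For threefolds there are more exceptions. Call a pair of threefolds \emph{elementary} if it is, in some order, one of the following.
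\begin{enumerate}[(a)]
\item $(E\times B,E\times B')$, where $E$ is an elliptic curve and $(B,B')$ is exceptional.
\item $(\Res_{L/K}E,\Res_{L/K}E')$, where $L/K$ is cyclic cubic, $E$ is an elliptic curve over $L$, and $E'$ is a quadratic twist of $E$.
\item $(\Res_{L/K}E_d,\Res_{L/K}E_{d^3})$, where $L/K$ is a non-Galois cubic extension with Galois closure $L(i)$, and $d\in L^\times$.
\item $(E\times(\tau\otimes E),\Res_{L/K}(\varphi\otimes E_L))$. Here $i\in K$, the curve $E$ has CM by $\Q(i)$, and $\tau\colon G_K\to\SL_2(\Q(i))$ is an Artin representation. The algebra $L$ is a cyclic cubic extension or $K^3$, and $\varphi$ is a quartic character of $G_L$ (three such characters of $G_K$ if $L=K^3$) with $\Ind(\varphi^2)\simeq\Sym^2\tau$.
\item A threefold $E\times B$ and its twist by a class in $H^1(G_K,\mu_3)$. Here $E_\Qbar$ has CM by $M=\Q(\sqrt{-3})$, the surface $B_{KM}$ is isogenous to $\tau\otimes E_{KM}$ for an Artin representation $\tau\colon G_{KM}\to\SL_2(M)$, and the restriction $\omega$ of the class to $G_{KM}$ satisfies $\omega\otimes\Sym^2\tau\simeq\Sym^2\tau$.
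\end{enumerate}
Two threefolds are \emph{linked} if they are the ends of a finite sequence in which consecutive terms are polyquadratic twists or form an elementary pair.

\begin{thm}\label{thm: threefolds}
For abelian threefolds $A$ and $A'$ over a number field $K$, the following are equivalent.
\begin{enumerate}[i)]
\item The reductions $A_\p$ and $A'_\p$ are polyquadratic twists for a set of primes of upper density greater than $26/27$.
\item $A$ and $A'$ are locally polyquadratic twists.
\item $A$ and $A'$ are linked.
\end{enumerate}
If $\sqrt{-3}\notin K$, there are threefolds for which the set in i) has density exactly $26/27$.
\end{thm}

\begin{cor}\label{cor: range}
The local-global principle holds for all abelian varieties of dimension $g$ over $K$ if and only if $g=1$, or $g=2$ and $i\in K$.
\end{cor}

In \S\ref{sec: prelim} we pass to the normalizer of a Borel subgroup in the Sato--Tate group of $A\times A'$, where the problem can be studied one weight at a time. No equidistribution conjecture is used. The exceptional pairs arise in \S\ref{sec: two}, and the equivalences of Theorem \ref{thm: surfaces} are proved in \S\ref{sec: proof1}. Threefolds occupy \S\ref{sec: cubes} and \S\ref{sec: proof2}, and \S\ref{sec: examples} contains the extremal examples. Bounding densities by orthogonality of characters is a method of Serre and Rajan \cite{Raj98}. The use of the ratio of determinants in \S\ref{sec: two} is adapted from the treatment of representations of degree $2$ in \cite[\S2.1]{FP22}.

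\subsection*{Notation and terminology} We write $G_K$ for the absolute Galois group, $\sim$ for isogeny over the field of definition, $\Hom^0$ for $\Hom\otimes\,\Q$, and $\Nm$ for the norm to $K$. Quadratic characters may be trivial. The quadratic twist of $B$ by a character $\chi$ or by a field element $e$ is $B^\chi$ or $B^e$. If $E$ is an elliptic curve with CM by a field $M$ contained in the base field, and $\tau$ is an Artin representation over $M$, then $\tau\otimes E$ is the twist of $E^{\deg\tau}$, defined up to isogeny, for which $\Hom^0(E_\Qbar,(\tau\otimes E)_\Qbar)$ affords $\tau$ (see \cite{MRS07}). We identify representations of compact groups with their characters, and $\psi^2\pi=\Sym^2\pi-\wedge^2\pi$ is the virtual character $s\mapsto\Tr\pi(s^2)$.

\section{Preliminaries}\label{sec: prelim}

\subsection{Reduction to a compact group}
Fix a prime $\ell$ and an embedding $\Q_\ell\subseteq\CC$. Let $\mathcal G$ be the Zariski closure, over $\CC$, of the image of $G_K$ acting on $V_\ell(A)\oplus V_\ell(A')$. It is reductive \cite{Fal83}, contains the homotheties \cite{Bog80}, and acts on the two summands by symplectic similitudes with a common multiplier. Let $\mathcal G^1$ be the kernel of the multiplier. The Sato--Tate group $S$ is a maximal compact subgroup of $\mathcal G^1$. It is Zariski dense in $\mathcal G^1$, and $\Gamma=S/S^0=\mathcal G/\mathcal G^0$ is a finite quotient of $G_K$ (see \cite[\S2]{FKRS12} and \cite[\S8.3]{Ser12}). As $\mathcal G=\CC^\times\mathcal G^1$, the two representations $\varrho,\varrho'\colon S\to\USp(2g)$ have the same subrepresentations and intertwiners as the complexified Tate modules.

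Let $N$ be the normalizer in $S$ of a Borel subgroup of $\mathcal G^1$. The group $S^0$ permutes the Borel subgroups transitively, with a maximal torus $T$ as stabilizer, and each element of $S$ normalizes some Borel subgroup \cite[Thm.\ 7.2]{Ste68}. Hence $N^0=T$, $N/T=\Gamma$, and every element of $S$ is $S^0$-conjugate to an element of $N$. From now on we regard $\varrho$ and $\varrho'$ as representations of $N$. Note that $N$ permutes the highest weights of $\varrho|_{S^0}$.

An open subgroup $P$ of $N$ determines a subgroup of $\Gamma$, and thus a finite extension of $K$, which we call the \emph{field of $P$}. Induction from $P$ corresponds to Weil restriction from this field. By the previous paragraph and Faltings' theorem, $A$ and $A'$ are isogenous over the field of $P$ if and only if $\varrho|_P\simeq\varrho'|_P$. In particular, they are polyquadratic twists if $\varrho\simeq\bigoplus\varrho_j$ and $\varrho'\simeq\bigoplus\chi_j\varrho_j$ for quadratic characters $\chi_j$ of $N$.

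Put $f=\psi^2\varrho-\psi^2\varrho'$, and give $N$ the Haar probability measure. Let $z$ be the measure of the set where $f\neq0$. Let $z'\geq z$ be the measure of the set of $s$ for which $\varrho(s^2)$ and $\varrho'(s^2)$ have different characteristic polynomials. By analyticity, both sets are unions of components up to null sets.

\begin{lem}\label{lem: density}
The primes at which the squares of Frobenius have different traces have density $z$. Those at which $A_\p$ and $A'_\p$ are not polyquadratic twists have density $z'$. Moreover, $A$ and $A'$ are locally polyquadratic twists if and only if $f=0$.
\end{lem}

\begin{proof}
By \cite{Tat66}, the reductions are polyquadratic twists exactly when the squares of Frobenius have the same characteristic polynomial. Equality of the traces, or of the characteristic polynomials, of squares defines a closed conjugation invariant subvariety of $\mathcal G$, defined over $\Q_\ell$. By \cite[Thm.\ 3]{Raj98}, the density of the primes with Frobenius in such a subvariety is the proportion of components of $\mathcal G$ contained in it. Our subvarieties are stable under homotheties, so this proportion may be computed in $S$, hence in $N$. Finally, if $f=0$ then $f(s^k)=0$ for all $s$ and $k$, which gives $z'=0$.
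\end{proof}

We will use the following consequences of orthogonality. Let $u$ be a virtual character of a compact group with $|u|\leq b$, and let $m(u)$ be the Haar probability of the set where $u\ne0$. Then
\begin{equation}\label{eq: support}
m(u)\geq\frac{\langle u,u\rangle}{b^2},\qquad\text{and}\qquad m(u)\geq\frac1{b\deg\pi}\quad\text{if }\langle u,\pi\rangle\neq0.
\end{equation}
If $u\neq0$ has degree $0$, then $\langle u,u\rangle\geq2$.

\begin{lem}\label{lem: index2}
Let $H$ be a subgroup of index $2$ of a group $P$, let $\alpha$ be a character of $H$ of degree one, and let $\alpha^c$ be its conjugate by an element outside $H$. Each nonempty fibre of the map $s\mapsto\alpha(s^2)$ on $P\setminus H$ is a coset of $\ker(\alpha\alpha^c)$. If $\alpha$ is quadratic and $\alpha(s^2)=1$ for all $s\notin H$, then $\alpha$ extends to a quadratic character of $P$.
\end{lem}

\begin{proof}
For $h\in H$ and $s\notin H$ we have $\alpha((hs)^2)=(\alpha\alpha^c)(h)\,\alpha(s^2)$. This proves the first claim. In the second it gives $\alpha^c=\alpha$, and we extend $\alpha$ by setting $\alpha(s)=1$ for one $s\notin H$.
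\end{proof}

\subsection{Weights}
Let $g\in\{2,3\}$. A \emph{weight} is a character of $T$ occurring in $\varrho$ or $\varrho'$. The possible groups $\varrho(S^0)$ are listed in \cite[\S3]{FKRS12} and \cite{FKS21}. They are products of groups $\mathrm U(1)$ and $\SU(2)$, possibly embedded diagonally, and of $\USp(4)$, $\USp(6)$, $\mathrm U(3)$ in their standard embeddings. Consequently:
\begin{itemize}
\item[(W)] The distinct weights of $\varrho$ are $\lambda_1^{\pm1},\dots,\lambda_k^{\pm1}$, with $\lambda_1,\dots,\lambda_k$ multiplicatively independent. The same is true of $\varrho'$.
\end{itemize}
For a weight $\lambda$, let $N_\lambda$ be its stabilizer, let $\theta_\lambda$ and $\theta'_\lambda$ be the representations of $N_\lambda$ on the $\lambda$-weight spaces of $\varrho$ and $\varrho'$, and put $u_\lambda=\psi^2\theta_\lambda-\psi^2\theta'_\lambda$. For $s\in N$ and $t\in T$ we have
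\begin{equation}\label{eq: fourier}
\Tr\varrho((st)^2)=\sum_{\nu:\ s^2\nu=\nu}(\nu\cdot s\nu)(t)\,\Tr\theta_\nu(s^2).
\end{equation}

\begin{lem}\label{lem: weights}
If $z<1/(2g^2)$, then $\varrho|_T\simeq\varrho'|_T$, so that $A_\Qbar\sim A'_\Qbar$. Moreover, for every weight $\lambda$ the set where $u_\lambda\neq0$ has measure at most $z$ in $N$.
\end{lem}

\begin{proof}
Call a weight $\lambda$ admissible if $\lambda^2$ is not the product of two distinct weights in the same $N$-orbit. In that case, for $s\in N_\lambda$, the coefficient of $\lambda^2$ in $t\mapsto f(st)$ is $u_\lambda(s)$ by \eqref{eq: fourier}. So $u_\lambda$ vanishes on every component of $N_\lambda$ on which $f$ does.

Suppose that the sets of weights of $\varrho$ and $\varrho'$ differ. Fix a Euclidean norm on the character lattice of $T$, and take $\lambda$ of maximal norm in the symmetric difference. Say $\lambda$ occurs in $\varrho$, with multiplicity $m\leq g$. If $\lambda^2=\nu\cdot s\nu$ with $\nu\neq s\nu$, then one of $\nu,s\nu$ is longer than $\lambda$, so it occurs in $\varrho$. Then both do, contradicting (W). Hence $\lambda$ is admissible. We have $u_\lambda\neq0$, $|u_\lambda|\leq m$ and $[N:N_\lambda]\leq2g/m$, so \eqref{eq: support} gives $z\geq1/(2gm)$, a contradiction.

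Thus the two sets coincide, and all weights are admissible by (W). If the multiplicities differ, then $g=3$ and some $\lambda$ has multiplicities $2$ and $1$. Then $u_\lambda\neq0$, $|u_\lambda|\leq3$ and $[N:N_\lambda]\leq2$, so $z\geq1/18$, again a contradiction.
\end{proof}

\begin{lem}\label{lem: multone}
Suppose that $z<1/(2g^2)$, and let $\lambda$ be a weight of multiplicity one. Let $P$ be the stabilizer of $\{\lambda,\lambda^{-1}\}$, and let $\sigma,\sigma'\colon P\to\SU(2)$ be the corresponding subrepresentations of $\varrho|_P$ and $\varrho'|_P$.
\begin{enumerate}[i)]
\item The character $\chi_\lambda=\theta'_\lambda/\theta_\lambda$ extends to a quadratic character $\chi$ of $P$, and $\sigma'\simeq\chi\sigma$.
\item The simple factor $X$ of $A_\Qbar$ in which $\lambda$ occurs has a field $D$ as endomorphism algebra, and $N_\lambda$ acts trivially on $D$. If $\nu$ is another weight of multiplicity one occurring in $X$, then $\chi_\nu=\chi_\lambda$ on $N_\lambda\cap N_\nu$.
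\end{enumerate}
\end{lem}

\begin{proof}
We have $u_\lambda=\theta_\lambda^2(1-\chi_\lambda^2)$. If $\chi_\lambda^2\neq1$, this is nonzero on at least half of $N_\lambda$, and $z\geq1/(4g)$, which is false. This proves i) if $P=N_\lambda$. Otherwise $\sigma$ and $\sigma'$ are induced from $\theta_\lambda$ and $\theta'_\lambda$. An antidiagonal element of $\SU(2)$ has square $-1$, so $\chi_\lambda(s^2)=1$ for $s\in P\setminus N_\lambda$, and Lemma \ref{lem: index2} applies.

For ii), note that $X$ occurs once in $A_\Qbar$ and once in $A'_\Qbar$. The division algebra $D$ embeds in $\CC$ through its action on the $\lambda$-weight line. The group $N_\lambda$ preserves this embedding, so it fixes $D$. It therefore acts on the $D$-line $\Hom^0(X,A'_\Qbar)$ by a character with values in $D^\times$, whose composite with the embedding is $\chi_\lambda$. The values are $\pm1$ by i), so the composite does not depend on the embedding.
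\end{proof}

\subsection{Weil restrictions of elliptic curves}
Here we consider only primes $\p$ whose norm is a prime number $p>3$, and we discard finitely many of them when convenient.

\begin{lem}\label{lem: tracezero}
An elliptic curve over $\F_{p^2}$ has Frobenius trace $0$ if and only if $p\equiv3\pmod4$ and it is isomorphic to $E_d$ for a nonsquare $d\in\F_{p^2}$.
\end{lem}

\begin{proof}
A curve of trace $0$ is supersingular, so its Frobenius is $p$ times an automorphism, which must have square $-1$. Hence $j=1728$ and $p\equiv3\pmod 4$. For such $p$, the Frobenius of $E_1$ over $\F_{p^2}$ is $-p$. That of its quartic twist $E_d$ is $-p\zeta$, where $\zeta^4=1$, and $\zeta$ has order $4$ exactly when $d$ is a nonsquare.
\end{proof}

\begin{prop}\label{prop: quadratic}
Suppose that $i\notin K$. Let $L=K(i)$ and $d,e\in L^\times$.
\begin{enumerate}[i)]
\item The reductions of $A_d$ and $A_{de^2}$ at $\p$ fail to be polyquadratic twists exactly when
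\begin{equation}\label{eq: symbols}
\leg{-1}{\p}=\leg{\Nm(e)}{\p}=-1\qquad\text{and}\qquad\leg{\Nm(d)}{\p}=1.
\end{equation}
\item Suppose that neither of $\pm\Nm(e)$ is a square in $K$. Then $A_d$ and $A_{de^2}$ are not polyquadratic twists. They are locally polyquadratic twists if and only if $-\Nm(d)$ or $\Nm(de)$ is a square in $K$.
\end{enumerate}
\end{prop}

\begin{proof}
The curve $E_{de^2}$ is the quadratic twist of $E_d$ by $e$. If $\p$ splits in $L$, the reductions are products of two curves that are quadratic twists factor by factor, so they become isomorphic over $\F_{p^2}$. If $\p$ is inert, they become isogenous over $\F_{p^2}$ to the squares of the reductions of $E_d$ and $E_{de^2}$. These two curves are isogenous if and only if $e$ is a square in $\F_{p^2}$ or their trace is $0$. An element of $\F_{p^2}$ is a square exactly when its norm is a square in $\F_p$, so i) follows from Lemma \ref{lem: tracezero}.

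By Chebotarev's theorem, \eqref{eq: symbols} has density zero if and only if $(-1)^a\Nm(e)^b\Nm(d)^c$ is a square for some $a,b,c$ with $a+b$ odd. This gives the last assertion of ii).

The hypothesis of ii) says that $\Nm(e)$ is not a square in $L$. Observe that if $x\in L^\times$ is a square in a polyquadratic extension of $K$, then $L(\sqrt x)/K$ is Galois, and so $\Nm(x)$ is a square in $L$. Suppose that the two surfaces are isogenous over a polyquadratic extension $F\supseteq L$. Then $E_{de^2}$ is isogenous over $F$ to $E_d$ or to its conjugate $E_{\bar d}$. Two curves $E_a$ and $E_b$ are isogenous over $F$ only if $a/b$ is a fourth power in $F$, because $G_F$ acts on their geometric homomorphisms through the quartic Kummer character of $a/b$.

If $e^2$ is a fourth power in $F$, then $e$ is a square in $F$, contrary to the observation. So $de^2/\bar d=(de)^2/\Nm(d)=w^4$ with $w\in F$. The Kummer extension $L(w)/L$ has exponent at most $2$, so $w^2\in L$. Hence $\Nm(d)$ is a square in $L$, say $\Nm(d)=\pm k^2$ with $k\in K$. Now $de$ is a square in the polyquadratic extension $F(\sqrt2,\sqrt k)$ of $K$. Therefore $\Nm(de)$ is a square in $L$, and so is $\Nm(e)$, a contradiction.
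\end{proof}

\begin{prop}\label{prop: cubic}
The pairs of types (b) and (c) are locally polyquadratic twists. Conversely, let $L/K$ be a cubic extension, $E$ an elliptic curve over $L$, and $e\in L^\times$. If $\Res_{L/K}E$ and $\Res_{L/K}E^e$ are locally polyquadratic twists, then they are linked. If $j(E)\neq1728$, it suffices that their reductions be polyquadratic twists on a set of upper density greater than $3/4$.
\end{prop}

\begin{proof}
If $\p$ is totally split or inert in $L$, then $e$ is a square in $(\mathcal O_L/\p)\otimes\F_{p^2}$, so the reductions become isomorphic over $\F_{p^2}$. This settles the cyclic case. Suppose that $L/K$ is not Galois, with discriminant $\Delta$, and let $\p=\PP_1\PP_2$ with $\PP_j$ of degree $j$. Over $\F_{p^2}$, the reduction of $\Res_{L/K}E$ is isogenous to $E_{\PP_1}\times E_{\PP_2}^2$. So the condition at $\p$ is that $e$ be a square modulo $\PP_2$ or that $E_{\PP_2}$ have trace $0$. By Lemma \ref{lem: tracezero} it holds in case (c), where $e=d$ and $p\equiv3\pmod4$.

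For the converse, replace $e$ by $e\Nm(e)$, which changes the second threefold by a quadratic twist. Now $\Nm(e)$ is a square, and we may assume that $e$ is not. Taking norms shows that $\Delta$ and $e$ are independent in $L^\times/L^{\times2}$. For $x\in L^\times$ we have $\leg{x}{\PP_2}=\leg{x\Nm(x)}{\PP_1}$. Thus the primes $\p=\PP_1\PP_2$ with $\leg e{\PP_2}=-1$ correspond bijectively to the degree one primes $\PP_1$ of $L$ with $\leg\Delta{\PP_1}=\leg e{\PP_1}=-1$, and they have density $1/4$.

Under either hypothesis, $E_{\PP_2}$ has trace $0$ for infinitely many of these primes, so $j(E)=1728$ by Lemma \ref{lem: tracezero}. This disposes of the last assertion. Write $E=E_d$. By the same lemma, $-1$ and $d\Nm(d)$ are nonsquares modulo almost all of these $\PP_1$. By Chebotarev's theorem, each of the two is congruent to $\Delta$ or to $e$ modulo $L^{\times2}$. Comparing norms, we find $-1\equiv\Delta$ and $d\Nm(d)\equiv e$. So the pair is of type (c), up to the quadratic twist by $\Nm(d)$.
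\end{proof}

\begin{rem}\label{rem: descent}
Suppose that, over a Galois extension of $K$, a threefold $A$ has three isotypic components permuted transitively by $G_K$. Then each component descends to an elliptic curve $E$ over the cubic field $L$ fixed by its stabilizer, and the natural map $\Res_{L/K}E\to A$ is an isogeny.
\end{rem}

\section{The case of two weights}\label{sec: two}

In this section $z<1/(2g^2)$ and the only weights are $\lambda^{\pm1}$. Then $S^0$ is $\mathrm U(1)$ or $\SU(2)$, and $A_\Qbar$ is isogenous to a power of an elliptic curve or has quaternionic multiplication. Put $H=N_\lambda$, $\theta=\theta_\lambda$, $\theta'=\theta'_\lambda$ and $u=u_\lambda$. The centre $M$ of $\End^0(A_\Qbar)$ is $\Q$ or an imaginary quadratic field, and the field of $H$ is $KM$. By Faltings' theorem, restriction to the $\lambda$-weight spaces gives an isomorphism of representations of $H$
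\begin{equation}\label{eq: hom}
\Hom^0(A_\Qbar,A'_\Qbar)\otimes_M\CC\simeq\theta^\vee\otimes\theta',
\end{equation}
and likewise for twists and factors of $A$ and $A'$. Hence, over the field of any open subgroup of $H$, the largest common subrepresentation of two such weight spaces is the weight space of the largest common isogeny factor.

If $H=N$, then $\varrho\simeq\theta\oplus\theta^\vee$. If $H\neq N$, then $S^0=T$, because $N$ permutes the highest weights. In that case $S=N$, $\varrho\simeq\Ind_H^N\theta$ and $\theta^c\simeq\theta^\vee$. We call a one-dimensional constituent $\alpha$ of $\theta$ or $\theta'$ \emph{symplectic} if $\alpha(s^2)=-1$ for all $s\in N\setminus H$. For $H\neq N$ this means that $\Ind\alpha$ has trivial determinant. For $H=N$ the condition is empty.

\begin{prop}\label{prop: two}
If $g=2$, then $A$ and $A'$ are polyquadratic twists or form an exceptional pair. If $g=3$ and $\theta$, $\theta'$ have symplectic constituents $\alpha$, $\alpha'$ with $\alpha^2=\alpha'^2$, then $A$ and $A'$ are linked.
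\end{prop}

\begin{proof}
If $g=2$, put $\varrho_1=\varrho$ and $\varrho_1'=\varrho'$. If $g=3$, then $\alpha'/\alpha$ extends to a quadratic character of $N$ by Lemma \ref{lem: index2}. After twisting $A'$, which does not change $f$, we have $\alpha=\alpha'$. Then $\varrho\simeq\sigma\oplus\varrho_1$ and $\varrho'\simeq\sigma\oplus\varrho'_1$, where $\sigma$ takes values in $\SU(2)$ and $\varrho_1$, $\varrho'_1$ in $\USp(4)$. In both cases, let $\eta$, $\eta'$ be the $\lambda$-weight spaces of $\varrho_1$, $\varrho'_1$, and put $\varepsilon=\det\eta'/\det\eta$. We have
$$
f=\psi^2\varrho_1-\psi^2\varrho_1',\qquad u=\psi^2\eta-\psi^2\eta',\qquad z<1/8.
$$

After conjugation, $T$ acts in $\varrho_1$ and $\varrho_1'$ through the same homomorphism onto $\SO(2)\otimes1$. The normalizer of this circle in $\USp(4)$ is $\mathrm O(2)\otimes\SU(2)$. Write $\varrho_1(s)=x(s)\otimes y(s)$, the pair $(x(s),y(s))$ being defined up to sign. Let $r\colon N\to\SO(3)$ be the homomorphism induced by $y$, so that $\Tr(y(s)^2)=\Tr r(s)-1$. Since $x(s)$ is a rotation for $s\in H$ and a reflection otherwise, we get
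\begin{align}
\Tr\eta(s^2)&=\det\eta(s)\,(\Tr r(s)-1)&&\text{for }s\in H,\label{eq: inH}\\
\Tr\varrho_1(s^2)&=2\Tr\eta(s^2)=2(\Tr r(s)-1),\quad\det\eta(s^2)=1&&\text{for }s\notin H.\label{eq: offH}
\end{align}
Define $x'$ and $r'$ in the same way.

\emph{Suppose that $\varepsilon=1$.} By these formulas, $r-r'$ vanishes on each component on which $f$ does. Traces in $\SO(3)$ lie in $[-1,3]$, so $r-r'$ is bounded by $4$. As $z<2/4^2$, \eqref{eq: support} gives $r\simeq r'$, and $r$ and $r'$ are conjugate under $\SO(3)$. The homomorphisms $x,x'\colon N\to\mathrm O(2)/\{\pm1\}$ agree on $H$, where they are given by $\det\eta=\det\eta'$. All reflections are conjugate under $\SO(2)$, so after a conjugation they agree on $N$. Thus we may assume that $\varrho_1$ and $\varrho'_1$ agree modulo $\pm1$. They then differ by a quadratic character, and $A$ and $A'$ are polyquadratic twists.

\emph{Suppose that $\varepsilon\neq1$.} We have $|u|\leq4$, and $u$ is nonzero on less than a quarter of $H$. By \eqref{eq: support}, $u$ is orthogonal to every character of degree one. If $\eta$ were irreducible, then $\det\eta$ would not occur in $\Sym^2\eta$, and
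$$
\langle u,\det\eta\rangle=-1-\langle\Sym^2\eta',\det\eta\rangle<0.
$$
So $\eta$ is reducible, and similarly so is $\eta'$. Then $u$ is a combination of characters of degree one, and hence $u=0$. We may write
$$
\eta=\xi_1\oplus\xi_2,\qquad\eta'=\chi_1\xi_1\oplus\chi_2\xi_2,
$$
with $\chi_1,\chi_2$ quadratic and $\chi_1\chi_2=\varepsilon$. If $H=N$, we have polyquadratic twists. Otherwise \eqref{eq: offH} shows that, for $s\notin H$, we have $\chi_1(s^2)=\chi_2(s^2)$ and
$$
f(s)=2\,(1-\chi_1(s^2))\,(\xi_1(s^2)+\xi_1(s^2)^{-1}).
$$
Let $Y$ be the set of $s\notin H$ with $\chi_1(s^2)=-1$. If $Y$ is empty, both $\chi_j$ extend to quadratic characters of $N$, and again we have polyquadratic twists. If not, $Y$ is a coset of measure at least $1/4$ by Lemma \ref{lem: index2}. The zeros of $f$ in $Y$ are defined by $\xi_1^2(s^2)=-1$, so they form the empty set or a coset. As $z<1/8$, they fill more than half of $Y$, hence all of it. Thus $f=0$, and $\xi_1(s^2)=\pm i$ for $s\in Y$.

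For $s\in Y$ we have $(\xi_1\xi_1^c)(s^2)=-1$, so $\xi_1^c\neq\xi_1^{-1}$. Since $\eta^c\simeq\eta^\vee$, it follows that $\xi_1^c=\xi_2^{-1}$. The same argument applies to $\eta'$. Hence $\chi_2=\chi_1^c$ and
$$
\varrho_1\simeq\Ind(\xi_1\oplus\xi_1^{-1}),\qquad\varrho'_1\simeq\Ind(\chi_1\xi_1\oplus\chi_1\xi_1^{-1}).
$$
Each of these is the sum of an irreducible representation and its dual. They are not isomorphic, as $\varepsilon\neq1$, so they have no common constituent. If $g=3$, then $\sigma$ is therefore the largest common subrepresentation of $\varrho$ and $\varrho'$. By Faltings' theorem it comes from a common elliptic factor of $A$ and $A'$, and we let $B$, $B'$ be the complementary surfaces. If $g=2$, put $B=A$ and $B'=A'$. It remains to show that $(B,B')$ is exceptional.

Let $L$ be the field of $H$. The largest common subrepresentation of $\eta$ and $\chi_1\eta'=\xi_1\oplus\varepsilon\xi_2$ is $\xi_1$. So there is an elliptic curve $E$ over $L$ affording $\xi_1\oplus\xi_1^{-1}$, and
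$$
B\sim\Res_{L/K}E,\qquad B'\sim\Res_{L/K}E^{\chi_1}.
$$
Infinitely many primes $\p$ of prime norm $p$ have Frobenius in the image of $Y$ in $\Gamma$. They are inert in $L$, and the reduction of $E$ has trace $0$, because $\xi_1(s^2)=\pm i$ on $Y$. By Lemma \ref{lem: tracezero} we have $j(E)=1728$ and $p\equiv3\pmod4$. Hence $E=E_d$ for some $d\in L^\times$, and $i\notin K$. Since $M=\Q(i)$, we get $L=K(i)$. Let $e\in L^\times$ correspond to $\chi_1$. Then $\Nm(e)$ corresponds to $\chi_1\chi_1^c=\varepsilon\neq1$, so it is not a square in $L$. As $f=0$, Proposition \ref{prop: quadratic} shows that the pair is exceptional.
\end{proof}

\begin{rem}\label{rem: gap}
In case ii) of \cite[\S3.3]{FP22} it is claimed, in our notation, that $\Ind\xi_j$ and $\Ind(\chi_j\xi_j)$ are locally quadratic twists. The argument identifies the Galois conjugate of each constituent with its own complex conjugate. For an exceptional pair, $\xi_1^c$ is instead the complex conjugate of $\xi_2$. We then have $\chi_1^c\neq\chi_1$, and the claim fails.
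\end{rem}

\section{Proof of Theorem \ref{thm: surfaces}}\label{sec: proof1}

\begin{prop}\label{prop: multfree}
Suppose that $z<1/(2g^2)$, that all weights have multiplicity one, and that the orbits of $N$ on the pairs $\{\lambda,\lambda^{-1}\}$ have size at most $2$. Then $A$ and $A'$ are polyquadratic twists.
\end{prop}

\begin{proof}
By Lemma \ref{lem: multone}, the summands of $\varrho$ and $\varrho'$ attached to an $N$-stable pair differ by a quadratic character, and they contribute nothing to $f$. There is at most one orbit of size $2$. With the notation of that lemma, the corresponding summands are $\varrho_1=\Ind_P^N\sigma$ and $\varrho_1'=\Ind_P^N(\chi\sigma)$, where $[N:P]=2$. We show that they differ by a quadratic character.

Let $\kappa$ be the quadratic character of $P$ with kernel $N_\lambda$, so that $\kappa\sigma\simeq\sigma$. For $s\notin P$ we have $f(s)=2(1-\chi(s^2))\Tr\sigma(s^2)$. If $\kappa(s^2)=1$, then $\sigma((st)^2)$ has the eigenvalue $\theta_\lambda(s^2)(\lambda\cdot s\lambda)(t)$, which is not constant in $t\in T$. So $f$ is not identically zero on any component of
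$$
\{s\notin P:\ \kappa(s^2)=1,\ \chi(s^2)=-1\}.
$$
By Lemma \ref{lem: index2} this set is empty or has measure at least $1/8$, so it is empty. This means that $1+\kappa(s^2)-\chi(s^2)-(\kappa\chi)(s^2)=0$ on $N\setminus P$. Each term is constant or has mean zero there. Averaging, we see that one of the identities
$$
\chi(s^2)=1,\qquad(\kappa\chi)(s^2)=1,\qquad\kappa(s^2)=-1
$$
holds for all $s\notin P$. In the first two cases $\chi$ or $\kappa\chi$ extends to a quadratic character of $N$, and we are done.

In the third case every $s\notin P$ permutes the four weights of $\varrho_1$ cyclically. So $N_\lambda$ is normal in $N$, with cyclic quotient of order $4$. We claim that the four weights occur in the same simple factor of $A_\Qbar$. Otherwise, as $g\leq3$, they occur in two conjugate elliptic curves that are not geometrically isogenous. Such curves have no CM, so exactly one of $\lambda^{\pm1}$ is a highest weight. This contradicts $s^2\lambda=\lambda^{-1}$.

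By Lemma \ref{lem: multone} ii), the character $\chi_\lambda$ is therefore $N$-invariant. Fix $s\notin P$. As $\chi_\lambda(s^4)=\chi(s^2)^2=1$, we can extend $\chi_\lambda$ to a quadratic character of $N$ that is trivial on $s$. The twist of $\varrho_1=\Ind\theta_\lambda$ by this character is $\varrho'_1$.
\end{proof}

In Theorem \ref{thm: surfaces}, the implications iii) $\Rightarrow$ i) $\Rightarrow$ ii) are clear, and iv) $\Rightarrow$ iii) follows from Proposition \ref{prop: quadratic}. Assume ii). Then $z<1/8$ by Lemma \ref{lem: density}. By Lemma \ref{lem: weights}, $\varrho$ and $\varrho'$ have the same weights. If there are two, then iv) is Proposition \ref{prop: two}, and if there are four, it is Proposition \ref{prop: multfree}.

The members of an exceptional pair are not polyquadratic twists by Proposition \ref{prop: quadratic}. If $i\notin K$, we obtain such a pair by taking for $d=e$ a Gaussian integer whose norm is a prime unramified in $K$. The examples of density $7/8$ are given in \S\ref{sec: examples}.

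\section{Cubes of elliptic curves}\label{sec: cubes}

We first check that linked threefolds are locally polyquadratic twists. Types (a), (b) and (c) are covered by Propositions \ref{prop: quadratic} and \ref{prop: cubic}. For (d) and (e), use the notation of \S\ref{sec: two}. The first threefold has $\theta=\alpha(\triv\oplus\tau)$, where $\alpha$ comes from $E$, so $\psi^2\theta=\alpha^2\Sym^2\tau$. In (d) we have $H=N$ and $\psi^2\theta'=\alpha^2\Ind(\varphi^2)$, because $\psi^2$ commutes with induction from a normal subgroup of index $3$. In (e) we have $\theta'=\omega\theta$, so $\psi^2\theta'=\psi^2\theta$, and $\omega(s^2)=1$ for $s\notin H$, because $\omega^c=\omega^{-1}$. In both cases $f=0$.

The rest of this section proves the following converse.

\begin{prop}\label{prop: cubes}
If $g=3$, $z'<1/27$ and there are only two weights, then $A$ and $A'$ are linked.
\end{prop}

\subsection{From density $26/27$ to density one}
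Consider a component of $H$ on which $\varrho(s^2)$ and $\varrho'(s^2)$ have the same eigenvalues. Letting $s$ vary in it separates the two weights, so $\theta(s^2)$ and $\theta'(s^2)$ have the same eigenvalues too. The other components make up less than $2/27$ of $H$. Hence $\varepsilon=\det\theta'/\det\theta$ is quadratic, and $\theta(s^2)$ and $\theta'(s^2)$ have the same determinant for all $s\in H$. Traces in $\SU(3)$ have real part at least $-3/2$, so they lie in the triangle with vertex set $3\mu_3$, whose diameter is $\sqrt{27}$. Thus $|u|^2\leq27$, and \eqref{eq: support} forces $u=0$.

For $s\notin H$ we have $1=\det\varrho(s)=-\det\theta(s^2)$, and likewise for $\theta'$. So $\varepsilon$ extends to a quadratic character of $N$. After twisting $A'$ by it, we may put
$$
\delta=\det\theta=\det\theta',\qquad\Psi=\psi^2\theta=\psi^2\theta'.
$$
If $\theta\simeq\theta'$, then $A\sim A'$. We assume from now on that $\theta\not\simeq\theta'$.

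\begin{lem}\label{lem: induced}
If one of $\theta$, $\theta'$ is irreducible, then it is induced from a normal subgroup of index $3$ of $H$. In particular, $\Psi$ is then a true representation.
\end{lem}

\begin{proof}
Say $\theta$ is irreducible. We have $\Sym^2\theta\oplus\delta\theta'^\vee\simeq\Sym^2\theta'\oplus\delta\theta^\vee$, so $\delta\theta^\vee$ occurs in $\Sym^2\theta$. Hence $\delta$ occurs in $\theta\otimes\Sym^2\theta\simeq\Sym^3\theta\oplus\delta\ad^0\theta$, and so in $\Sym^3\theta$. Thus $H$ acts through the determinant on a nonzero ternary cubic form $F$. As $H$ fixes no point or line of the projective plane, the curve $F=0$ is a triangle or is smooth.

If $F=xyz$, then $H$ acts by monomial matrices, and it permutes the three variables evenly because it acts on $F$ by the determinant. The claim follows. If the curve is smooth, then $H$ fixes the residue of $(x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy)/F$, a nonzero regular differential. So it acts by translations, which are $3$-torsion since they preserve the hyperplane class. The projective image of $\theta$ is then $(\Z/3\Z)^2$. The preimage of a subgroup of order $3$ acts by commuting matrices, and $\theta$ is induced from it.
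\end{proof}

We can now show that $f=0$. It vanishes on $H$, so suppose that $H\neq N$. For $s\notin H$, the matrix $\theta(s^2)$ has determinant $-1$ and is conjugate to its inverse, since $\theta^c\simeq\theta^\vee$. So its trace lies in $[-3,1]$, and $|f|\leq8$. Let $\pi$ be irreducible with $\langle f,\pi\rangle\neq0$. Its character does not vanish identically outside $H$, so $\pi|_H$ is irreducible. Since $u=0$, $\pi$ occurs in the $T$-invariants of $\varrho^{\otimes2}$ or $\varrho'^{\otimes2}$. Thus $\pi|_H$ occurs in $\theta\otimes\theta^\vee$ or $\theta'\otimes\theta'^\vee$. Each of $\theta,\theta'$ is reducible or as in Lemma \ref{lem: induced}, so $\deg\pi\leq3$. Now \eqref{eq: support} gives $z\geq1/24$, which is false. Hence $f=0$.

We distinguish cases according to the numbers $n$ and $n'$ of irreducible constituents of $\theta$ and $\theta'$, counted with multiplicity. The constituents of the Tate module of a simple abelian variety all have the same degree. So if $n=2$, say $\theta=\alpha\oplus\tau_1$, then $A\sim E\times B$ with $E$ an elliptic curve corresponding to $\alpha$, and $\alpha$ is symplectic. Note also that in this case
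\begin{equation}\label{eq: psi21}
\Psi=\alpha^2+\Sym^2\tau_1-\det\tau_1,\qquad\langle\Sym^2\tau_1,\det\tau_1\rangle=0.
\end{equation}

\subsection{The case $n=2$ and $n'$ odd}
If $H\neq N$, then $\varrho$ has $n$ constituents. The integral of $\psi^2\varrho$ is the sum of their Frobenius--Schur indicators, which has the parity of $n$ because $\varrho$ is self-dual. The same applies to $\varrho'$, contradicting $f=0$. So $H=N$.

Since $\Psi=\psi^2\theta'$ is a true representation, \eqref{eq: psi21} gives $\det\tau_1=\alpha^2$. Write $\tau_1=\alpha\tau$ and $\theta'=\alpha\beta$. Then $\det\tau=1$ and $\psi^2\beta=\Sym^2\tau$. By \eqref{eq: hom}, the Artin representations $\tau$ and $\beta$ are afforded by the $M$-vector spaces $\Hom^0(E_\Qbar,B_\Qbar)$ and $\Hom^0(E_\Qbar,A'_\Qbar)$.

On a normal subgroup of index $1$ or $3$ we have $\beta=\varphi_1\oplus\varphi_2\oplus\varphi_3$, and $\tau$ stays irreducible. The $\varphi_j^2$ are the constituents of $\ad^0\tau$, so they are distinct and of order $2$. Thus the $\varphi_j$ have order $4$, and $\varphi_1^{-1}$ is not among them. As $\beta$ is defined over $M$, this forces $M=\Q(i)$. We conclude that $A\sim E\times(\tau\otimes E)$ and $A'\sim\beta\otimes E$, a pair of type (d).

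\subsection{The case $n=n'=2$}
Write also $\theta'=\alpha'\oplus\tau_1'$. By Proposition \ref{prop: two}, we may assume that $\gamma=\alpha'/\alpha$ is not quadratic. If $\det\tau_1=\det\tau_1'$, then $\alpha^2\oplus\Sym^2\tau_1\simeq\alpha'^2\oplus\Sym^2\tau_1'$, and taking determinants gives $\gamma^2=1$. So $\det\tau_1\neq\det\tau_1'$. Comparing \eqref{eq: psi21} with its analogue for $\theta'$, we find $\det\tau_1=\alpha^2$ and $\det\tau'_1=\alpha'^2$.

With $\tau_1=\alpha\tau$ and $\tau'_1=\alpha'\tau'$, we get $\Sym^2\tau\simeq\gamma^2\Sym^2\tau'$. Taking determinants gives $\gamma^6=1$, so $\omega=\gamma^4$ has order $3$. Taking duals gives $\Sym^2\tau\simeq\gamma^{-2}\Sym^2\tau'$, whence $\omega\Sym^2\tau\simeq\Sym^2\tau$. By \eqref{eq: hom} for the two elliptic factors, $\gamma$ takes values in $M$, so $M=\Q(\sqrt{-3})$. If $H\ne N$, then $\omega^c=\omega^{-1}$, as $\alpha$ and $\alpha'$ are symplectic. So $\omega$ is in any case the restriction of a class in $H^1(G_K,\mu_3)$. Let $A''$ be the twist of $A$ by this class. The pair $(A,A'')$ is of type (e). As $(\omega\alpha)^2=\alpha'^2$, Proposition \ref{prop: two} links $A''$ to $A'$.

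\subsection{The case $n=n'=3$}\label{sec: split}
By Proposition \ref{prop: two}, it suffices to find symplectic constituents of $\theta$ and $\theta'$ with the same square. This is clear if $H=N$. Otherwise, let $\iota$ be the involution $\xi\mapsto(\xi^c)^{-1}$, so that $\Ind(\iota\xi)$ is the dual of $\Ind\xi$. The constituents of $\varrho$ that are not symplectic pair off with their duals. So either all the constituents of $\theta$ are symplectic, or $\theta=\alpha\oplus\xi\oplus\iota\xi$ with $\alpha$ symplectic.

The first alternative means that $\theta(s^2)=-1$ for all $s\notin H$. As $f=0$, it holds for $\theta$ if and only if it holds for $\theta'$, and then any two constituents with the same square will do. In the remaining case, $\alpha^2$ is the only $\iota$-fixed character of odd multiplicity in $\Psi$. The same is true of $\alpha'^2$, so $\alpha^2=\alpha'^2$.

\subsection{The case $n$ odd and $n'=1$}
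For a representation $\pi$ of $H$ of degree $3$, let $X(\pi)$ be the group of characters $\omega$ with $\omega\pi\simeq\pi$. It is killed by $3$ and has order at most $9$. The groups $X(\theta)$ and $X(\theta')$ are $N$-stable subgroups of $X(\Psi)$. By Lemma \ref{lem: induced}, $X(\theta')$ is nontrivial, and so is $X(\theta)$ if $n=1$. Let $X$ be $X(\theta')$ if $n=3$, and $X(\theta)\cap X(\theta')$ if $n=1$.

\emph{Suppose that $X\neq1$.} Since $[N:H]\leq2$, the group $X$ has an $N$-stable subgroup $\langle\omega\rangle$ of order $3$. Its kernel $H_1$ is normal in $N$; let $L_1$ be its field. Both $\theta$ and $\theta'$ are sums of characters on $H_1$, and the constituents $\xi_1,\xi_2,\xi_3$ of $\theta'|_{H_1}$ are distinct.

We claim that $A'_{L_1}$ is not simple. Indeed, $\theta|_{H_1}$ contains $\chi\xi_1$ for some quadratic $\chi$. If $A'_{L_1}$ were simple, its twist by $\chi$ would be isogenous to $A_{L_1}$. Determinants would give $\chi=1$, and Frobenius reciprocity would give $\theta\simeq\theta'$.

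So $A'_{L_1}$ has three isotypic components, which are conjugate elliptic curves corresponding to the $\xi_j$. Let $P$ be the stabilizer of one of them and $L$ its field, so that $[L:K]=3$ and $P\cap H=H_1$. Apply the argument of \S\ref{sec: split} with $(P,H_1)$ in place of $(N,H)$. Together with Lemma \ref{lem: index2}, it yields a symplectic $\xi_j$ and a quadratic character $\chi$ of $P$ such that $\chi\xi_j$ occurs in $\theta|_{H_1}$. The curve $E'$ corresponding to $\xi_j$ is $P$-stable, so $A'\sim\Res_{L/K}E'$ by Remark \ref{rem: descent}. Put $A''=\Res_{L/K}(E')^\chi$. Its weight space $\theta''=\Ind_{H_1}^H(\chi\xi_j)$ shares a constituent with $\theta$, and $\psi^2\theta''=\Psi$.

We show that $A$ and $A''$ are linked. If $n=1$, they are isogenous. If $n=3$, then $\theta''=\alpha(\triv\oplus\omega\oplus\omega^2)$ for some $\alpha$, and by \S\ref{sec: split} it suffices to see that they are locally polyquadratic twists. If $L/K$ is cyclic, this holds because $(A',A'')$ is of type (b). Otherwise $H\neq N$ and $\iota\omega=\omega$. The involution $\iota$ fixes one of the three constituents $\alpha^2\omega^k$ of $\Psi$, hence all of them. As these are distinct, $\iota$ fixes all the constituents of $\theta$ and of $\theta''$. Having multiplicity one, these constituents are symplectic. So $\theta(s^2)=\theta''(s^2)=-1$ for $s\notin H$, as required.

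It follows that $A''$ and $A'$ are locally polyquadratic twists. By Proposition \ref{prop: cubic} they are linked, and so are $A$ and $A'$.

\emph{Suppose that $X=1$.} Then $n=1$, the groups $X(\theta)$ and $X(\theta')$ have order $3$, and $X(\Psi)$ is their product. Their kernels $H_1$ and $H_1'$ are normal in $N$. With $H_0=H_1\cap H_1'$, the representation $\Psi\otimes\Psi^\vee$ is the regular representation of $H/H_0$. So $\Psi$ is irreducible, and it is scalar on $H_0$.

Write $\theta|_{H_1}=\xi_1\oplus\xi_2\oplus\xi_3$. On $H_0$ the $\xi_j$ have the same square. They are still distinct there, for otherwise $\theta$ would be scalar on $H_0$ and $X(\theta)$ would have order $9$. The representation $\theta|_{H_0}$ and its twist by the quadratic character $\xi_2/\xi_1$ share a constituent and have different determinants. So $A$ is not simple over the field of $H_0$. By \eqref{eq: hom} it has the same endomorphisms over the field of $H_1$. As before, $A\sim\Res_{L/K}E$, where $E$ corresponds to $\xi_1$ and $L$ is the field of a subgroup $P$ of index $3$ with $P\cap H=H_1$.

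If $\omega'$ generates $X(\theta')$, then $\Psi|_{H_1}=\xi_1^2(\triv\oplus\omega'\oplus\omega'^2)$. Hence $\delta^2=\xi_1^6$ on $H_1$, and $\chi=\delta\xi_1^{-3}$ is quadratic. It extends to a quadratic character of $P$, since $\delta(s^2)=\xi_1(s^2)=-1$ for $s\in P\setminus H_1$. The threefold $A^*=\Res_{L/K}E^\chi$ has weight space $\Ind(\delta\xi_1^{-2})=\delta\Psi^\vee$. This expression is symmetric in $\theta$ and $\theta'$. So we also have $A'\sim\Res_{L'/K}E'$ and $A^*\sim\Res_{L'/K}(E')^{\chi'}$, with the analogous notation.

One of $L/K$, $L'/K$ is cyclic. Otherwise $H\neq N$, and an element outside $H$ acts on $H/H_0$ by inversion. It then preserves the commutator pairing of $\Psi$ on $H/H_0$, which is nontrivial with values in $\mu_3$. This contradicts $\Psi^c\simeq\Psi^\vee$. Say $L/K$ is cyclic. Then $(A,A^*)$ is of type (b). So $A^*$ and $A'$ are locally polyquadratic twists, and they are linked by Proposition \ref{prop: cubic}.

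Up to exchanging $A$ and $A'$, we have covered all values of $(n,n')$. This proves Proposition \ref{prop: cubes}.

\section{Proof of Theorem \ref{thm: threefolds}}\label{sec: proof2}

We proved iii) $\Rightarrow$ ii) at the start of \S\ref{sec: cubes}, and ii) $\Rightarrow$ i) is clear. Assume i), so that $z\leq z'<1/27$. By Lemma \ref{lem: weights}, $\varrho$ and $\varrho'$ have the same weights with the same multiplicities. The case of two weights is Proposition \ref{prop: cubes}.

\subsection{Four weights}
By the list of identity components, $A_\Qbar$ has two isotypic components, of dimensions $1$ and $2$. So $A\sim E\times B$ and $A'\sim E'\times B'$ over $K$. The curves $E$ and $E'$ are quadratic twists up to isogeny by Lemma \ref{lem: multone}, and therefore Theorem \ref{thm: surfaces} applies to $B$ and $B'$. Hence $A$ and $A'$ are linked, through a pair of type (a) if necessary.

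\subsection{Six weights}
By Proposition \ref{prop: multfree}, we may assume that $N$ permutes the three pairs of weights transitively. Then $A_\Qbar$ is simple, or it is isogenous to a product of three conjugate, pairwise nonisogenous elliptic curves.

In the second case the curves have no CM. By Remark \ref{rem: descent} and Lemma \ref{lem: multone}, we have $A\sim\Res_{L/K}E$ and $A'\sim\Res_{L/K}E^\chi$. The last assertion of Proposition \ref{prop: cubic} shows that they are linked.

In the first case, take a highest weight $\lambda$ and use the notation of Lemma \ref{lem: multone}. An element of $N$ acting trivially on $D$ preserves each constituent of $\varrho|_{S^0}$, so it fixes $\lambda$. Thus $N_\lambda$ is the kernel of the action on $D$. It is normal, and $\chi_\lambda$ is $N$-invariant by Lemma \ref{lem: multone} ii). Let $\tilde\chi$ be the composite of $\chi$ with the transfer from $N$ to $P$. It is a quadratic character of $N$, and since $[N:P]=3$, it restricts to $\chi_\lambda^3=\chi_\lambda$ on $N_\lambda$. So $\sigma'\simeq\tilde\chi\sigma$, and inducing to $N$ gives $\varrho'\simeq\tilde\chi\varrho$. Hence $A$ and $A'$ are polyquadratic twists, and the equivalences of Theorem \ref{thm: threefolds} are proved.

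\section{Extremal examples}\label{sec: examples}

\subsection{Density $7/8$}
If $i\notin K$, take $d,e\in\Z[i]$ whose norms are distinct primes unramified in $K$. Then $-1$, $\Nm(d)$ and $\Nm(e)$ are independent modulo squares. By Proposition \ref{prop: quadratic}, the reductions of $A_d$ and $A_{de^2}$ are polyquadratic twists on a set of density $7/8$.

If $i\in K$, we use a pair of tetrahedral representations, as Walji \cite{Wal15} did in his study of matching densities. The group $\SL_2(\F_3)=Q_8\rtimes C_3$ embeds in $\SL_2(\Q(i))$. Its fibre product with itself over $C_3$ is solvable, so it is a Galois group over $K$ by Shafarevich's theorem \cite[Thm.\ 9.6.1]{NSW08}. Let $\tau,\tau'\colon G_K\to\SL_2(\Q(i))$ come from the two projections, and put $A=\tau\otimes E_1$ and $A'=\tau'\otimes E_1$.

The curve $E_1$ is ordinary at almost all $\p$, and there the ratio of its Frobenius eigenvalues is not a root of unity. So $A_\p$ and $A'_\p$ are polyquadratic twists exactly when $\tau(s)^2$ and $\tau'(s)^2$ have the same eigenvalues, $s$ being a Frobenius at $\p$. Outside $Q_8\times Q_8$, both have the two primitive cube roots of unity as eigenvalues. On $Q_8$, the square is $1$ for two elements and $-1$ for the other six. The condition therefore fails with density $\frac13\cdot2\cdot\frac14\cdot\frac34=\frac18$. This completes the proof of Theorem \ref{thm: surfaces}.

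\subsection{Density $26/27$}
The following construction is modelled on Serre's extremal examples for strong multiplicity one, in which a character supported on the centre is twisted. Suppose that $\sqrt{-3}\notin K$, and let $L/K$ be cyclic cubic. Choose $v\in L^\times$ and $a'\in K^\times$ such that $a=\Nm(v)$ and $a'$ are independent in $K^\times/K^{\times3}$. They remain independent modulo cubes in $L(\sqrt{-3})$, because this field is abelian over $K$. By Hilbert's Theorem 90 applied to $a/v^3$, there is $b\in L^\times$ whose conjugates are $b$, $ab$ and $a^2b$ modulo cubes. Let $A$ and $A'$ be the Weil restrictions to $K$ of
$$
y^2=x^3+b^2\qquad\text{and}\qquad y^2=x^3+(a'b)^2.
$$

Let $\p$ have prime norm $p$. The reductions are isomorphic if $a'$ is a cube in $\mathcal O_L/\p$. This holds unless $p\equiv1\pmod3$, $\p$ splits in $L$, and $a'$ is not a cube modulo $\p$. Assume these three conditions. If $a$ is not a cube modulo $\p$, then both reductions are the product of the three cubic twists of one curve. If $a$ is a cube, they are the cubes of an ordinary curve and of a nontrivial cubic twist of it, and these are not isogenous over $\F_{p^2}$. So the reductions fail to be polyquadratic twists with density $\frac12\cdot\frac13\cdot\frac23\cdot\frac13=\frac1{27}$. This completes the proof of Theorem \ref{thm: threefolds}.

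\subsection{Proof of Corollary \ref{cor: range}}
The case $g=1$ is in \cite[\S2.2]{FP22}, and the case $g=2$ is contained in Theorem \ref{thm: surfaces}. Let $E$ be an elliptic curve over $K$ without CM, let $L/K$ be cyclic cubic, and choose $e\in L^\times$ such that $L(\sqrt e)/K$ is not Galois. The threefolds $\Res_{L/K}E_L$ and $\Res_{L/K}E_L^e$ form a pair of type (b). If they were isogenous over a polyquadratic extension $F$, then $E^e$ and $E$ would be isogenous over $FL$. So $\sqrt e$ would lie in the abelian extension $FL$ of $K$, which is absurd. Multiplying both threefolds by $E^{g-3}$ gives a counterexample in every dimension $g\geq3$.

\end{document}
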